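# Homological Blocks for Seifert and Plumbed Manifolds with $b_1>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the homological blocks of a negative definite plumbed 3-manifold with positive first Betti number are related to its Witten–Reshetikhin–Turaev (WRT) invariants, for every compact simple simply connected gauge group. For Seifert manifolds over a surface of genus $g\ge1$ we calculate the complete radial expansion of the blocks. For $SU(N)$ and pairwise coprime multiplicities, the expected radial limit formula fails for every such manifold at infinitely many levels. We then construct finitely many level-independent counterterms that make the formula true for all negative definite plumbings, with arbitrary genera and cycles. For Seifert manifolds of genus one they are given in closed form.

## 1 Introduction

The WRT invariant $Z_K(M)$ of a closed 3-manifold [1, 2] is defined one level at a time by a finite sum, and nothing in this definition resembles a graded Euler characteristic. Gukov, Pei, Putrov and Vafa [3, 4] proposed that it is nevertheless a boundary value of finitely many $q$-series with integer coefficients, the homological blocks $\widehat Z_b(q)$.

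We recall the form of the proposal. Let $K$ be the shifted level, and put $q^x=e^{2\pi ix/K-tx}$ with $t>0$. The expected relation is

$$Z_K(M)\overset{?}{=}\mathcal N_K\lim_{t\to0}\mathcal Z_K,\qquad \mathcal Z_K=\sum_{a,b}e^{2\pi iK\,CS_a}S_{ab}\,\widehat Z_b(q),\tag{1.1}$$

where $a$ labels abelian flat connections and $\mathcal N_K$ is an explicit factor.

Starting from the integrals of Lawrence–Rozansky and Mariño [6, 7], Chung [5] calculated the $SU(N)$ blocks of Seifert manifolds with pairwise coprime multiplicities. He proposed (1.1) for a base of any genus $g$, with a factor $(NK^{N-1}i^{N(N-1)})^g$ in $\mathcal N_K$. Park [8] defined higher rank blocks for plumbing trees. Formula (1.1) has since been proved for $SU(2)$ on Seifert homology spheres [9, 10] and on negative definite trees of spheres [11], and for simply laced groups on Seifert homology spheres [12]. All these manifolds have $b_1=0$.

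Less is known when $b_1>0$. For $SU(2)$, Chun, Gukov, Park and Sopenko [13] found that graphs with cycles require additional "almost abelian" blocks, and [14] relates blocks to non-semisimple invariants. Closest to the present work is that of Pei [15], on $SU(2)$ and trees whose vertices carry genera. He observes that for $g\ge2$ the blocks generally have no radial limits, that regularized limits contain extra terms from "wall labels", and that regularized values can still recover the WRT invariant. So in rank one the phenomenon studied here is not new.

In this paper we treat an arbitrary gauge group and obtain the following results.

* For Seifert manifolds with $g\ge1$, the complete expansion of $\mathcal Z_K$ as $t\to0$ is a finite sum over weights, including those on the walls of the alcove (Theorem 1).
* For $SU(N)$, formula (1.1) fails at infinitely many levels for *every* manifold of [5] with $g\ge1$. For $g\ge2$ the sum $\mathcal Z_K$ diverges at the exact order $t^{-(g-1)N(N-1)/2}$ (Theorem 2). For $g=1$ it converges to a wrong value (Theorem 3).
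* For every negative definite plumbing, that is, for every link of a normal surface singularity, finitely many counterterms independent of $K$ make (1.1) true at all levels (Theorem 5). The limit is an ordinary one, with no regularization. The corrected formula can be written entirely in terms of holomorphic $q$-series with integer coefficients (Theorem 6).
* For Seifert manifolds of genus one, a set of counterterms is given by a closed Möbius sum over root subsystems (Theorem 4).

The paper is arranged as follows. Section 2 writes both sides of (1.1) as Gauss sums. Section 3 treats Seifert manifolds. Section 4 treats general plumbings and gives examples. A Gaussian integral is evaluated in Appendix A, and two non-vanishing statements are proved in Appendix B.

## 2 Blocks and Gauss sums

### 2.1 The WRT invariant

Let $G$ be compact, simple and simply connected, of rank $r$, with roots $\Phi$, Weyl group $W$ and sign character $\varepsilon$. We identify the Cartan algebra $\mathfrak t$ with its dual so that long roots have squared length 2. The coroot lattice $\Lambda_{\rm c}$ is even, its dual is the weight lattice $\Lambda_{\rm w}$, and $T=\mathfrak t/\Lambda_{\rm c}$. Put $\mathbf e(z)=e^{2\pi iz}$ and

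$$\Delta(x)=\sum_{w\in W}\varepsilon(w)\mathbf e((w\rho,x))=\prod_{\alpha>0}2i\sin\pi(\alpha,x).$$

For $K\ge h^\vee$ let $n_K=|\Lambda_{\rm w}/K\Lambda_{\rm c}|$ and $\omega=(-i)^{|\Phi_+|}n_K^{-1/2}$. The colors are the weights $\lambda$ with $0<(\alpha,\lambda)<K$ for all $\alpha>0$. The Hopf link matrix and the twists are

$$s_{\lambda\mu}=\omega\sum_w\varepsilon(w)\,\mathbf e\Big(\frac{(w\lambda,\mu)}K\Big),\qquad\theta_\lambda=\mathbf e\Big(\frac{|\lambda|^2-|\rho|^2}{2K}\Big).$$

Let $\Gamma$ be a connected plumbing graph with vertex set $V$, in which no edge joins a vertex to itself. The vertex $v$ has genus $g_v$ and Euler number $-a_v$. We assume that the intersection matrix $-A_\Gamma$ is negative definite. The boundary $M$ of the plumbing has $b_1=2\sum g_v+b_1(\Gamma)$. With $Z_K(S^1\times S^2)=1$, the standard gluing formula [16] (see [17] for Seifert manifolds) is

$$Z_K(M)=\mathbf e\Big(\frac{|V|(K-h^\vee)\dim G}{8K}\Big)\sum_{\lambda}\prod_v\theta_{\lambda_v}^{-a_v}\,s_{\rho\lambda_v}^{\,2-2g_v-\deg v}\prod_{\text{edges }uv}s_{\lambda_u\lambda_v}.\tag{2.1}$$

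Put $\mathbb V=\mathfrak t^V$, $d=\dim\mathbb V$, $L=\Lambda_{\rm c}^V$, $L^*=\Lambda_{\rm w}^V$, $\mathbb T=\mathbb V/L$, and

$$F(x)=\prod_v\Delta(x_v)^{2-2g_v-\deg v}.$$

A vertex is a *node* if $g_v>0$ or $\deg v\ge3$. A point $x\in\mathbb T$ is *regular* if $(\alpha,x_v)\notin\mathbb Z$ for all roots $\alpha$ and all nodes $v$. Otherwise it is *singular*.

The summand of (2.1) is invariant under $W\ltimes K\Lambda_{\rm c}$ at each vertex. It vanishes if the color of a vertex that is not a node lies on a wall. Hence the sum equals $|W|^{-|V|}$ times the sum over all $\lambda\in L^*/KL$ with $\lambda/K$ regular.

Now expand the edge factors and fix a spanning tree. Substitutions $\lambda_v\to w_v\lambda_v$ remove the Weyl group elements on the edges of the tree and give a factor $|W|^{|V|-1}$. The remaining elements form a tuple $\mathbf w\in W^{b_1(\Gamma)}$. It defines a symmetric operator $A_{\mathbf w}$ by

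$$(x,A_{\mathbf w}x)=\sum_va_v|x_v|^2-2\sum_{\text{edges }uv}(w_{uv}x_u,x_v),$$

where $w_{uv}=1$ on the tree. This form is bounded below by the form $A_\Gamma$ evaluated on $(|x_v|)_v$, so it is positive definite. The operator preserves $L$, and the form is even on $L$. Using $12|\rho|^2=h^\vee\dim G$, we obtain

$$Z_K(M)=\mathcal N_K\sum_{\mathbf w}\varepsilon(\mathbf w)\,\mathcal G_{K,\mathbf w}[F\,1_{\rm reg}],\qquad \mathcal G_{K,\mathbf w}[f]=\nu_K\!\!\sum_{\lambda\in L^*/KL}\!\!\mathbf e\Big(-\frac{(\lambda,A_{\mathbf w}\lambda)}{2K}\Big)f\Big(\frac\lambda K\Big).\tag{2.2}$$

Here $\varepsilon(\mathbf w)$ is the product of the signs, $F1_{\rm reg}$ is zero at singular points, and

$$\nu_K=\mathbf e(d/8)\,n_K^{-|V|/2},\qquad \mathcal N_K=\frac{\omega^{1-b_1}}{|W|}\,\mathbf e(\phi/K),\qquad\phi=\frac{|\rho|^2}2\Big(\sum_va_v-3|V|\Big).$$

For $SU(N)$, the factor $\omega^{-b_1}$ is the genus factor of [5].

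### 2.2 Homological blocks

We fix $\mathbf w$ and drop it from the notation. For a function $c:L^*\to\mathbb C$ of polynomial growth and $b\in L^*/AL$, define

$$\widehat Z_b[c]=\sum_{m\in b+AL}c(m)\,q^{(m,A^{-1}m)/2},$$

$$\mathcal Z_K[c]=\frac1{\sqrt{\det A}}\sum_{a\in L/AL}\mathbf e\Big(\frac{K(a,A^{-1}a)}2\Big)\sum_b\mathbf e\big((a,A^{-1}b)\big)\widehat Z_b[c].\tag{2.3}$$

The series converge for $|q|<1$. If $c$ is integer valued, then $\widehat Z_b[c]\in q^\nu\mathbb Z[[q]]$ for some $\nu\in\mathbb Q$.

The homological blocks are obtained for $c=c_F$, the coefficients of the expansion of $F$ in a Weyl chamber at each vertex. For a tree, $\mathcal Z_K[c_F]$ is the sum $\mathcal Z_K$ in (1.1). It is customary to multiply the blocks by $q^\phi$ and to average over chambers. We have moved the monomial into $\mathcal N_K$, which affects no limit. Our results hold for each choice of chambers, and hence for the average.

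The reciprocity formula for Gauss sums [18] states that, for $m\in L^*$,

$$\nu_K\sum_{\lambda\in L^*/KL}\mathbf e\Big(\frac{2(m,\lambda)-(\lambda,A\lambda)}{2K}\Big)=\frac1{\sqrt{\det A}}\sum_{a\in L/AL}\mathbf e\Big(\frac{(Ka+m,A^{-1}(Ka+m))}{2K}\Big).$$

Applying it term by term, as in [4], gives the exact identity

$$\mathcal Z_K[c]=\mathcal G_K[U_tc],\qquad U_tc(x)=\sum_mc(m)\,\mathbf e((m,x))\,e^{-t(m,A^{-1}m)/2}.\tag{2.4}$$

So the blocks compute the Gauss sum of a heat flow of $F$ over all weights, whereas (2.2) contains only regular weights.

### 2.3 Layers and Gaussian averages

Consider the hypersurfaces $(\alpha,x_v)\in\mathbb Z$ in $\mathbb T$, where $v$ is a node. A *layer* is a connected component of an intersection of some of them [19]. The torus $\mathbb T$ itself counts as a layer. There are finitely many layers.

Each point lies in a unique smallest layer. We write $X^\circ$ for the set of points whose smallest layer is $X$, so that $\mathbb T^\circ$ is the regular set. Let $\mathbb V_X$ be the tangent space of $X$ and $r_X$ its codimension.

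Let $\mathcal R(X)$ be the ring of functions on $X$ generated by the trigonometric polynomials and by the functions $(1-\mathbf e((\alpha,x_v)))^{-1}$, where $v$ is a node and $(\alpha,x_v)$ is not constant on $X$. Choose $\eta_X\in\mathbb V_X$ on which none of these non-constant linear forms vanishes. For $h\in\mathcal R(X)$ put

$$c_{X,h}(m)=\int_Xh(y+i\epsilon\eta_X)\,\mathbf e\big(-(m,y+i\epsilon\eta_X)\big)\,dy,\tag{2.5}$$

where $X$ has volume one. By Cauchy's theorem this is independent of $\epsilon>0$. Taking $\epsilon=1/(1+|m|)$ shows that it has polynomial growth. In particular $c_F=c_{\mathbb T,F}$.

The function $c_{X,h}$ is a finite linear combination of integer-valued functions of polynomial growth. Indeed, suppose that the numerator of $h$ is a monomial. Expanding the denominators in geometric series gives $\sum n(m')\mathbf e((m',x))$ with $n(m')\in\mathbb Z$. Then $c_{X,h}(m)$ is the finite sum of $n(m')\mathbf e((m'-m,x_X))$ over $m'\in m+\mathbb V_X^\perp$, where $x_X\in X$ is a point of finite order.

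For a function $f$ on $\mathbb V_X\otimes\mathbb C$, define the Gaussian average

$$\langle f\rangle_{X,t}=\int_{\mathbb V_X+i\sqrt t\,\eta_X}f(z)\,e^{-2\pi^2(z,Az)/t}dz\Big/\int_{\mathbb V_X}e^{-2\pi^2(z,Az)/t}dz.$$

Define $\kappa_X>0$ by $\sum_{m\in L^*\cap\mathbb V_X^\perp}e^{-t(m,A^{-1}m)/2}\sim\kappa_Xt^{-r_X/2}$.

**Lemma 1.** (i) *Let $f$ be a finite sum of exponentials with real frequencies, divided by factors $1-\zeta\,\mathbf e(l(z))$, where $|\zeta|=1$ and $l$ is a real linear form with $l(\eta_X)\ne0$. Let $f_k$ be the homogeneous component of degree $k$ of its germ at $0$. Then, as $t\to0$,*

$$\langle f\rangle_{X,t}\sim\sum_kt^{k/2}\langle f_k\rangle_{X,1}.$$

(ii) *Up to an exponentially small error, $U_tc_{X,h}(x)$ equals $\kappa_Xt^{-r_X/2}\langle h(x+\cdot)\rangle_{X,t}$ if $x\in X$, and $0$ otherwise.*

*Proof.* (i) On the contour, each denominator has modulus at least a constant times $\sqrt t$. The modulus of the Gaussian is a constant times the real Gaussian. So the region $|\mathrm{Re}\,z|>t^{1/4}$ contributes less than any power of $t$. In the remaining region, $f$ is a holomorphic function divided by the forms $l$ that have $\zeta=1$. Apply Taylor's formula to the holomorphic function and rescale $z$ by $\sqrt t$.

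(ii) Insert (2.5), with $\epsilon=\sqrt t$, into (2.4). By Poisson summation, $\sum_m\mathbf e((m,z))e^{-t(m,A^{-1}m)/2}$ is a constant times

$$t^{-d/2}\sum_{a\in L}e^{-2\pi^2(z+a,A(z+a))/t}.$$

Unfolding gives a Gaussian integral centered at $x$ over the preimage of $X$ in $\mathbb V$. This preimage is a discrete union of translates of $\mathbb V_X$. By the bounds in (i), the translates that miss $x$ contribute an exponentially small amount. The translate through $x$, if there is one, gives the stated term. Its constant is found by taking $h=1$. ∎

## 3 Seifert manifolds

Let $\Gamma$ be star-shaped, with a central node $0$ of genus $g\ge1$ and $n\ge0$ legs of spheres. Let $B_j$ be the block of $A_\Gamma$ on the $j$-th leg, of size $l_j$ and determinant $P_j$. Then $(B_j^{-1})_{1l_j}=1/P_j$. Put

$$E=a_0-\sum_j(B_j^{-1})_{11}>0,\qquad P=\prod_jP_j,\qquad H=PE=\det A_\Gamma.$$

The manifold $M$ has multiplicities $P_j$ and Euler number $-E$. Up to orientation, every oriented Seifert manifold with non-zero Euler number and orientable base of positive genus arises in this way. Reversing the orientation conjugates $Z_K$.

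### 3.1 Calculation of the radial expansion

Completing the square gives

$$(z,Az)=E|z_0|^2+\sum_j(\tilde z^j,B_j\tilde z^j),\qquad\tilde z^j_i=z^j_i-(B_j^{-1})_{i1}z_0.\tag{3.1}$$

The function $F$ depends on the $j$-th leg only through its end vertex, by a combination of the exponentials $\mathbf e((w\rho,\cdot))$. The Gaussian integral over that leg therefore replaces the end variable by $z_0/P_j$. It also gives a factor $e^{-t\beta_j}$, where $\beta_j=\frac12|\rho|^2(B_j^{-1})_{l_jl_j}$. Put $\beta=\sum\beta_j$.

We can now compare with [5]. Suppose that the $P_j$ are pairwise coprime, so that $L/AL\cong\Lambda_{\rm c}/H\Lambda_{\rm c}$ is represented by vectors $a$ supported at the node. The support of $c_F$ consists of vectors $m$ with entries $w_j\rho$ at the ends of the legs, $m_0$ at the node, and zero elsewhere. With $\mu=m_0+\sum w_j\rho/P_j$ we have

$$(a,A^{-1}a)=\tfrac PH|a|^2,\qquad(a,A^{-1}m)=\tfrac PH(a,\mu),\qquad(m,A^{-1}m)=\tfrac PH|\mu|^2+2\beta.$$

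The $\mu$ are the exponents in the expansion of $\Delta(x)^{2-2g-n}\prod_j\Delta(x/P_j)$. Hence $\mathcal Z_K[c_F]$ is the series of [5], up to a constant and a monomial.

We return to general $P_j$. The sum over the colors of the $j$-th leg is

$$R_j(\lambda,\xi)=\sum_{y\in(\Lambda_{\rm w}/K\Lambda_{\rm c})^{l_j}}\mathbf e\Big(\frac{2(\lambda,y_1)-(y,B_jy)}{2K}\Big)\Delta\Big(\frac{y_{l_j}}K+\frac\xi{P_j}\Big).\tag{3.2}$$

By (2.4) and Lemma 1(ii), up to an exponentially small error,

$$\mathcal Z_K[c_F]=\nu_Ke^{-t\beta}\sum_{\lambda\in\Lambda_{\rm w}/K\Lambda_{\rm c}}\mathbf e\Big(-\frac{a_0|\lambda|^2}{2K}\Big)\Big\langle\Delta\big(\tfrac\lambda K+\xi\big)^{2-2g-n}\prod_jR_j(\lambda,\xi)\Big\rangle_t.\tag{3.3}$$

The average is now over $\xi\in\mathfrak t+i\sqrt t\,\eta$ with weight $e^{-2\pi^2E(\xi,\xi)/t}$.

Let $\Phi_\lambda=\{\alpha:(\alpha,\lambda)\in K\mathbb Z\}$. Let $N_\lambda$ be the number of its positive roots, and $W_\lambda$ its reflection group, with degrees $d_1,\dots,d_r$ on $\mathfrak t$. Put $\Pi_\lambda(\xi)=\prod_{\alpha\in\Phi_\lambda^+}2\pi i(\alpha,\xi)$.

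Substituting $y\to wy$ in (3.2) gives $R_j(w\lambda,w\xi)=\varepsilon(w)R_j(\lambda,\xi)$. The group $W_\lambda$ fixes $\lambda$ modulo $K\Lambda_{\rm c}$. So $R_j(\lambda,\cdot)$ is anti-invariant under $W_\lambda$, and is therefore divisible by $\Pi_\lambda$. (Related cancellations are used in [10–12].) The same holds for $\Delta(\lambda/K+\xi)$, whose quotient by $\Pi_\lambda$ does not vanish at $0$. Hence

$$\psi_\lambda(\xi)=\prod_j\frac{R_j(\lambda,\xi)}{\Delta(\lambda/K+\xi)},\qquad f_\lambda(\xi)=\psi_\lambda(\xi)\Big(\frac{\Pi_\lambda(\xi)}{\Delta(\lambda/K+\xi)}\Big)^{2g-2}$$

are holomorphic at $0$ and $W_\lambda$-invariant. The integrand in (3.3) is $\Pi_\lambda^{2-2g}f_\lambda$. We apply Lemma 1(i), and then formula (A.1) with $k=g-1$ and $\sigma^2=t/4\pi^2E$. This proves the following.

**Theorem 1.** *For every $G$, $g\ge1$ and $K\ge h^\vee$, as $t\to0$,*

$$\mathcal Z_K[c_F]\sim\nu_Ke^{-t\beta}\sum_{\lambda\in\Lambda_{\rm w}/K\Lambda_{\rm c}}\mathbf e\Big(-\frac{a_0|\lambda|^2}{2K}\Big)\,\mathfrak m_\lambda\Big(\frac Et\Big)^{(g-1)N_\lambda}\Big[\exp\Big(\frac{tD_\lambda}{8\pi^2E}\Big)f_\lambda\Big](0),\tag{3.4}$$

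*where*

$$D_\lambda=\nabla^2-(2g-2)\sum_{\alpha\in\Phi_\lambda^+}\frac{\partial_\alpha}{(\alpha,\xi)},\qquad\mathfrak m_\lambda=\prod_{\alpha\in\Phi_\lambda^+}\Big(\frac2{|\alpha|^2}\Big)^{g-1}\prod_{i=1}^r\frac{(g-1)!}{((g-1)d_i)!}.$$

The terms with $\Phi_\lambda=\emptyset$ have limits, and by (2.2) these add up to $Z_K(M)/\mathcal N_K$. So (1.1) holds exactly when the remaining terms tend to zero.

### 3.2 The case $g\ge2$

The highest poles come from $\lambda=Kz$ with $z\in T$ central. Expand $\Delta$ in (3.2), and substitute $y\to wy$ in the term labelled by $w$. Since $wz=z$ in $T$, we find that $R_j(Kz,\xi)$ is $\Delta(\xi/P_j)$ times a Gauss sum. Also $\Delta(z+\xi)=\mathbf e((\rho,z))\Delta(\xi)$, where $\mathbf e((\rho,z))=\pm1$. The central terms of (3.3) thus add up to

$$\nu_Ke^{-t\beta}\,\mathcal C_K\Big\langle\Delta(\xi)^{2-2g-n}\prod_j\Delta(\xi/P_j)\Big\rangle_t,\qquad\mathcal C_K=\sum_{\lambda\in\Omega}\mathbf e\Big(\frac{2(\delta,\lambda)-(\lambda,A\lambda)}{2K}\Big).\tag{3.5}$$

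Here $\Omega\subset L^*/KL$ is the subgroup on which $\lambda_0/K$ is central. The vector $\delta$ equals $n\rho$ at the node, $\rho$ at the ends of the legs, and zero elsewhere.

For simply laced $G$, let $I=|\Lambda_{\rm w}/\Lambda_{\rm c}|$, and let $K_0$ be the largest divisor of $2I$ that is coprime to $P$.

**Theorem 2.** *For $g\ge2$ and every $G$,*

$$\lim_{t\to0}\,(t/E)^{(g-1)|\Phi_+|}\,\mathcal Z_K[c_F]=\nu_K\,\mathcal C_K\,\mathfrak m_0\,P^{-|\Phi_+|}.$$

*If $G$ is simply laced and the $P_j$ are pairwise coprime, this is non-zero for every $K$ that is divisible by $K_0$ and coprime to $P$.*

*Proof.* A non-central weight has $N_\lambda<|\Phi_+|$. The formula therefore follows from (3.4) and (3.5). The non-vanishing of $\mathcal C_K$ is Lemma 2 in Appendix B. ∎

For $SU(N)$ the constant is $\mathfrak m_0=\prod_{j=2}^N(g-1)!/(j(g-1))!$.

### 3.3 The case $g=1$

Now (3.4) has no poles, but every singular weight contributes. Put $u_K(\lambda)=\mathbf e(-a_0|\lambda|^2/2K)\,\psi_\lambda(0)$.

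**Theorem 3.** *For $g=1$ and every $G$,*

$$\mathcal N_K\lim_{t\to0}\mathcal Z_K[c_F]=Z_K(M)+\mathcal N_K\nu_K\sum_{\Phi_\lambda\ne\emptyset}u_K(\lambda).$$

*If $G=SU(N)$ and the $P_j$ are pairwise coprime, the last sum is non-zero for $K=K_0p$, where $p>N$ is any prime not dividing $P$.*

*Proof.* The formula is (3.4) with $g=1$. The non-vanishing is Lemma 3 in Appendix B. ∎

The extra terms can be removed explicitly. The layers of $\mathbb T$ are the products of a layer $X\subset T$ with the tori of the legs, and we denote both by $X$. Let $\mathfrak t_X$ be the tangent space of $X\subset T$. Let $\Phi_X$ be the set of roots that are integral on $X$, with $N_X$ positive roots and degrees $d_i$. Let $v_X$ be the covolume of the lattice $\Lambda_{\rm w}\cap\mathfrak t_X^\perp$. Put

$$\mu_X=\prod_{d_i>1}(1-d_i),\qquad\partial_X=\prod_{\alpha\in\Phi_X^+}\partial_\alpha,\qquad h_X(x)=\prod_j\frac{(\partial_X\Delta)(x^j_{l_j})}{P_j^{N_X}\,(\partial_X\Delta)(x_0)}.$$

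On $X$, the function $\partial_X\Delta$ is a non-zero constant times the product of $\sin\pi(\alpha,x_0)$ over the positive roots outside $\Phi_X$. So $h_X\in\mathcal R(X)$. Note that $h_T=F$.

The layers through a point $x\in T$ correspond to the flats of the Coxeter arrangement of the roots that are integral at $x$. The number $\mu_X$ is the Möbius function of that arrangement [20]. Hence

$$\sum_{X\ni x}\mu_X=1_{\rm reg}(x).\tag{3.6}$$

**Theorem 4.** *For $g=1$, every $G$ and every $K\ge h^\vee$,*

$$Z_K(M)=\mathcal N_K\sum_X\mu_Xv_X\lim_{t\to0}\Big(\frac t{2\pi E}\Big)^{r_X/2}\mathcal Z_K[c_{X,h_X}].$$

*Each limit exists, and the term $X=T$ is the right side of (1.1).*

*Proof.* Since $(A^{-1})_{00}=1/E$, we have $\kappa_X=(2\pi E)^{r_X/2}/v_X$. By Lemma 1(ii), only weights with $\lambda_0/K\in X$ contribute to $\mathcal Z_K[c_{X,h_X}]$. For such a weight $\lambda=\lambda_0$, integrate over the legs using (3.1), and sum over their colors. The result is $e^{-t\beta}$ times the Gaussian average, over $\xi\in\mathfrak t_X$, of

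$$\prod_j\frac{\partial_XR_j(\lambda,\xi)}{(\partial_X\Delta)(\lambda/K+\xi)}.$$

Both $R_j(\lambda,\xi)$ and $\Delta(\lambda/K+\xi)$ are divisible by $\Pi=\prod_{\alpha\in\Phi_X^+}(\alpha,\xi)$. On $\mathfrak t_X$, Leibniz's rule gives $\partial_X(\Pi f)=(\partial_X\Pi)f$, and $\partial_X\Pi$ is a positive constant. So the product above equals $\psi_\lambda(\xi)$. It is holomorphic at $0$, and by Lemma 1(i) its average tends to $\psi_\lambda(0)$. Therefore

$$\lim_{t\to0}\kappa_X^{-1}t^{r_X/2}\mathcal Z_K[c_{X,h_X}]=\nu_K\sum_{\lambda/K\in X}u_K(\lambda).$$

Multiply by $\mu_X$, sum over $X$, and use (3.6). ∎

## 4 General plumbed manifolds

### 4.1 Construction of the counterterms

Let $\Gamma$ be any graph as in Section 2.1. We cancel the heat flow of $F$ at *all* singular points of $\mathbb T$, and not only at the points $\lambda/K$. This is what makes the result independent of $K$.

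**Theorem 5.** *Fix the directions $\eta_X$. For each $\mathbf w$ there is a unique finite family of functions $h_{X,k}\in\mathcal R(X)$, indexed by layers $X\ne\mathbb T$ and integers $k\le0$, such that*

$$c^*_{\mathbf w}=c_F+\sum_{X,k}t^{(r_X+k)/2}\,c_{X,h_{X,k}}\tag{4.1}$$

*satisfies $U_tc^*_{\mathbf w}(x)\to0$ at every singular point $x$. For every $G$ and every $K\ge h^\vee$,*

$$Z_K(M)=\mathcal N_K\sum_{\mathbf w}\varepsilon(\mathbf w)\lim_{t\to0}\mathcal Z_{K,\mathbf w}[c^*_{\mathbf w}].\tag{4.2}$$

*Proof.* Let $X$ and $Y$ be layers and $h\in\mathcal R(X)$. We first describe $U_tc_{X,h}$ on $Y^\circ$. If $Y\not\subset X$, then $Y^\circ\cap X=\emptyset$, and it is exponentially small. If $Y\subset X$, we claim that

$$\kappa_X^{-1}t^{r_X/2}\,U_tc_{X,h}(x)\sim\sum_{k\ge k_0}t^{k/2}\varphi_k(x)\quad(x\in Y^\circ),\qquad\varphi_k\in\mathcal R(Y).\tag{4.3}$$

By Lemma 1, $\varphi_k(x)$ is the average of the degree $k$ component of $h(x+z)$. Consider a denominator $1-\mathbf e((\alpha,x_v+z_v))$ of $h$. If $(\alpha,x_v)$ is integral on $Y$, this factor does not depend on $x$. Otherwise it does not vanish at $z=0$ for $x\in Y^\circ$, and the Taylor coefficients of its inverse lie in $\mathcal R(Y)$. The Taylor coefficients of the numerator also lie in $\mathcal R(Y)$.

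So each component is a finite sum of products of an element of $\mathcal R(Y)$ and a rational function of $z$. Averaging over $z$ proves (4.3). When $Y=X$, the first kind of denominator does not occur, and the expansion begins with $\varphi_0=h$.

Now list the layers $Y\ne\mathbb T$ in order of decreasing dimension. Suppose that the counterterms on the layers before $Y$ have been chosen. By (4.3), the heat flow of the sum constructed so far has an expansion $\sum_kt^{k/2}\varphi_k$ on $Y^\circ$, with $\varphi_k\in\mathcal R(Y)$ and $k$ bounded below.

If the lowest non-zero term has $k\le0$, set

$$h_{Y,k}=-\varphi_k/\kappa_Y.\tag{4.4}$$

The new counterterm cancels that term and changes only higher ones. After finitely many steps the expansion on $Y^\circ$ contains only positive powers of $t$. An earlier layer $X$ is not contained in $Y$, so the expansion on $X^\circ$ is unchanged. This proves existence.

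For uniqueness, take the difference of two families. Choose a layer $Y$ of maximal dimension on which it is non-zero, and let $h_{Y,k}$ be its non-zero term with the smallest $k$. On $Y^\circ$, the heat flow of the difference begins with $\kappa_Yt^{k/2}h_{Y,k}$. This cannot tend to zero everywhere on $Y^\circ$, since $k\le0$.

At a regular point the counterterms are exponentially small, and $U_tc_F(x)\to F(x)$. So $U_tc^*_{\mathbf w}\to F1_{\rm reg}$ pointwise on $\mathbb T$. Since $\mathcal G_{K,\mathbf w}$ is a finite sum, (2.4) and (2.2) give (4.2). ∎

The terms of (4.2) with non-trivial $\mathbf w$ are the higher rank analogues of the almost abelian blocks of [13]. The counterterms of Theorem 4 can differ from (4.1), because they use the cancellation in the sums over the legs.

### 4.2 Holomorphic form

The counterterms contain powers of $\sqrt t$, so they are not holomorphic in $q$. These powers can be replaced by a single $q$-series. Let

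$$\vartheta(q)=\sum_{k\in\mathbb Z}(-1)^kq^{k^2/2}=\prod_{k\ge1}\frac{1-q^{k/2}}{1+q^{k/2}}.$$

It has no zeros for $|q|<1$, and $\vartheta^{\pm1}\in\mathbb Z[[q^{1/2}]]$. Collect the powers of $t$ in (4.1) as a finite sum $c^*_{\mathbf w}=\sum_jt^{j/2}c^{(j)}_{\mathbf w}$.

**Theorem 6.** *For every $G$ and every $K\ge h^\vee$,*

$$Z_K(M)=\mathcal N_K\lim_{t\to0}\sum_{\mathbf w,j}\varepsilon(\mathbf w)\Big(\frac{2\pi}K\Big)^{j/2}\mathbf e\Big(\frac{j(1-K)}8\Big)\,\vartheta(q)^{-j}\,\mathcal Z_{K,\mathbf w}[c^{(j)}_{\mathbf w}].$$

*The series $\vartheta^{-j}\widehat Z_b[c^{(j)}_{\mathbf w}]$ that occur are independent of $K$. Each is a finite linear combination of series in $q^\nu\mathbb Z[[q]]$, with $\nu\in\mathbb Q$, that converge for $|q|<1$.*

*Proof.* The sequence $\mathbf e(k^2/2K+k/2)$ has period $K$. By the classical reciprocity formula its mean is $K^{-1/2}\mathbf e((1-K)/8)$. Poisson summation then gives, for some $C>0$,

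$$\vartheta(q)=\Big(\frac{2\pi}{Kt}\Big)^{1/2}\mathbf e\Big(\frac{1-K}8\Big)\big(1+O(e^{-C/t})\big).$$

Each $\mathcal Z_{K,\mathbf w}[c^{(j)}_{\mathbf w}]$ is bounded by a power of $1/t$. So we may use this relation to eliminate $t^{j/2}$ from (4.2). The integrality follows from Section 2.3. ∎

### 4.3 Some examples

We take circle bundles of Euler number $-1$, so that $A=1$ and $n=0$. Put $\Theta_{A_1}=\sum_kq^{k^2}$ and $\Theta_{A_2}=\sum_{k,l}q^{k^2+kl+l^2}$.

**• $G=SU(2)$ and $g=2$.** The block is $\sum_{k\ge1}kq^{k^2}$. The singular layers are the two central points. At both of them $U_tc_F=\frac1{2t}-\frac1{12}+O(t)$, and $\kappa_X=2\sqrt\pi$. Theorem 5 gives

$$Z_K=-i\sqrt2\,K^{3/2}\,\mathbf e\Big(-\frac1{2K}\Big)\lim_{t\to0}\Big[\sum_{k\ge1}kq^{k^2}-\Big(\frac1{2t}-\frac1{12}\Big)\sqrt{\frac t\pi}\,\Theta_{A_1}\Big].$$

Take $K=3$ and $\zeta=\mathbf e(1/3)$. The first series is $\frac i{2\sqrt3\,t}+\frac\zeta6-\frac14+o(1)$, and $\sqrt{t/\pi}\,\Theta_{A_1}$ tends exponentially fast to $i/\sqrt3$. The bracket tends to $\frac29(\zeta-1)$, so $Z_3=2\sqrt2$. This agrees with the value $2\,\mathbf e(1/8)(1-i)$ given by (2.1).

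**• $G=SU(3)$ and $g=1$.** The block is the constant $1$. The singular layers are three circles with $\mu_X=-1$ and three points with $\mu_X=2$. Theorem 4 gives

$$Z_K=-\frac{iK}{2\sqrt3}\,\mathbf e\Big(-\frac2K\Big)\lim_{t\to0}\Big[1-3\sqrt{\frac t\pi}\,\Theta_{A_1}+\frac{\sqrt3\,t}\pi\,\Theta_{A_2}\Big].$$

For $K=4$ the bracket tends to $1-\frac32(1+i)+\frac12=-\frac{3i}2$, so $Z_4=\sqrt3$. This agrees with the value $i(1+2\mathbf e(-1/3))$ given by (2.1). The uncorrected formula (1.1) gives $2i/\sqrt3$.

## 5 Discussion

In positive genus, the weights on the walls of the alcove contribute to the radial expansion of the blocks but not to the WRT invariant. We calculated their contribution for Seifert manifolds, showed that it is non-zero throughout the class considered in [5], and cancelled it for every negative definite plumbing.

Several points remain open. Outside Seifert manifolds of genus one, the counterterms are given by the finite recursion (4.4) and not by a closed formula. Their coefficients involve Gaussian integrals for restrictions of Coxeter arrangements, and we do not claim that these are rational. The non-vanishing statements assume pairwise coprime multiplicities, together with $G$ simply laced for $g\ge2$ and $G=SU(N)$ for $g=1$.

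The layers in Theorem 4 correspond to centralizers of elements of $G$. It would be interesting to know whether the counterterms count BPS states in sectors where the holonomy around the fiber has a non-abelian centralizer.

## A The Gaussian integral

Let $\Psi\subset\mathfrak t$ be a root system with $N_\Psi$ positive roots, whose reflection group has degrees $d_1,\dots,d_r$ on $\mathfrak t$. Put $\Pi=\prod_{\alpha\in\Psi_+}(\alpha,\xi)$. Let $\langle\cdot\rangle$ be the average over $\mathfrak t+i\eta$, with $\eta$ regular, against the normalized Gaussian $e^{-(\xi,\xi)/2\sigma^2}$.

Let $k\ge0$ be an integer, and let $D=\nabla^2-2k\sum_{\alpha\in\Psi_+}(\alpha,\xi)^{-1}\partial_\alpha$ be the Calogero–Moser operator. We show that, for every invariant polynomial $f$,

$$\langle\Pi^{-2k}f\rangle=(-\sigma^2)^{-kN_\Psi}\prod_{\alpha\in\Psi_+}\Big(\frac2{|\alpha|^2}\Big)^k\prod_i\frac{k!}{(kd_i)!}\ \big[e^{\sigma^2D/2}f\big](0).\tag{A.1}$$

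Shifted-contour integrals of this kind were evaluated by Feigin, Hallnäs and Veselov [22]. We include a derivation.

The operator $D$ preserves invariant polynomials, lowers the degree by two, and satisfies $\Pi^{-2k}Df=\nabla\cdot(\Pi^{-2k}\nabla f)$. If $f$ is homogeneous of degree $j$, integration by parts gives

$$\sigma^2\langle\Pi^{-2k}Df\rangle=j\,\langle\Pi^{-2k}f\rangle.$$

By induction the average vanishes for odd $j$. For $j=2l$ it equals $(\sigma^2/2)^l(D^lf/l!)\,\langle\Pi^{-2k}\rangle$. So it suffices to treat $f=1$, and by scaling we may take $\sigma=1$.

Choose $\Psi_+$ so that $(\alpha,\eta)>0$, and put $J(u)=\langle\prod_\alpha(\alpha,\xi)^{2u}\rangle$, with arguments in $(0,\pi)$. This is an entire function of $u$. For $u>0$ we let $\eta\to0$. The chamber of an element of length $\ell$ then acquires the phase $\mathbf e(u\ell)$, and the sum of these phases is $\prod_i(1-\mathbf e(ud_i))/(1-\mathbf e(u))$.

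The Macdonald–Mehta formula [21] states that the real Gaussian average of $|\Pi|^{2u}$ is $\prod_\alpha(|\alpha|^2/2)^u\prod_i\Gamma(1+ud_i)/\Gamma(1+u)$. There are $\prod d_i$ chambers, so

$$J(u)=\prod_{\alpha\in\Psi_+}\Big(\frac{|\alpha|^2}2\Big)^u\prod_i\frac{1-\mathbf e(ud_i)}{d_i(1-\mathbf e(u))}\,\frac{\Gamma(1+ud_i)}{\Gamma(1+u)}.$$

As $u\to-k$, the first fraction in the product over $i$ tends to $1$, and the second to $(-1)^{k(d_i-1)}k!/(kd_i)!$. Since $\sum(d_i-1)=N_\Psi$, this proves (A.1).

## B Non-vanishing of the wall terms

Throughout this appendix $G$ is simply laced and the $P_j$ are pairwise coprime. Then $H$ is coprime to $P$.

**Lemma 2.** *If $K_0\mid K$ and $\gcd(K,P)=1$, then $|\mathcal C_K|^2=|\Omega|\,|\Omega_0|$, where $|\Omega_0|$ divides $I^{|V|}$.*

*Proof.* Write $\mathcal C_K=\sum_\Omega\mathbf e(\mathsf Q)$, and let $\Omega_0\subset\Omega$ be the radical of the pairing $(\lambda,A\lambda')/K$ modulo $\mathbb Z$. The function $\mathsf Q$ is a homomorphism $\Omega_0\to\mathbb Q/\mathbb Z$, and $|\mathcal C_K|^2=|\Omega|\sum_{\Omega_0}\mathbf e(\mathsf Q)$. We show that $\mathsf Q$ vanishes on $\Omega_0$.

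An element $\lambda\in\Omega$ lies in $\Omega_0$ exactly when $(A\lambda)_v\in K\Lambda_{\rm c}$ on the legs and $(A\lambda)_0\in\Lambda_{\rm c}$. Since $\lambda_0\in K\Lambda_{\rm w}$ and $\det B_j$ is coprime to $K$, the leg equations force $\lambda=Ky$ with $y\in(\Lambda_{\rm w}/\Lambda_{\rm c})^V$. This gives the claim on $|\Omega_0|$.

In terms of $y$, the conditions are $(Ay)_v=0$ on the legs and $K(Ay)_0=0$. Moreover

$$\mathsf Q=-\tfrac K2(y,Ay)+(\delta,y).$$

We may assume that the order of $y$ is a power of a prime $p$. There are three cases.

* If $p\mid P$, then $p\nmid KH$. So $Ay=0$, hence $Hy=0$, and $y=0$.
* If $p\nmid P$ and $p$ is odd, the order of $y$ divides $K$. So $\mathsf Q\in\frac12\mathbb Z/\mathbb Z$. This value has odd order, and hence is zero.
* If $p=2\nmid P$, the order of $y$ divides $K/2$, so the first term of $\mathsf Q$ is an integer. The leg equations give $y_0=P_jy^j_{l_j}$ with $P_j$ odd. Since $(\rho,\Lambda_{\rm w})\subset\frac12\mathbb Z$, we obtain $(\delta,y)\equiv2n(\rho,y_0)\equiv0$. ∎

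**Lemma 3.** *Let $G=SU(N)$, $g=1$ and $K=K_0p$, where $p>N$ is a prime not dividing $P$. Then $\sum_{\Phi_\lambda\ne\emptyset}u_K(\lambda)\ne0$.*

*Proof.* Work in a cyclotomic field that contains all the quantities below. Let $\mathfrak p$ be any prime above $p$. Every $p$-th root of unity is $1$ modulo $\mathfrak p$.

Write $\lambda=p\lambda'+K_0\lambda''$, with $\lambda'\in\Lambda_{\rm w}/K_0\Lambda_{\rm c}$ and $\lambda''\in\Lambda_{\rm c}/p\Lambda_{\rm c}$. Split $y=py'+K_0y''$ in (3.2) in the same way. After expanding $\Delta$, the sum for each $w$ factors into a sum over $y'$ and a non-degenerate Gauss sum over $y''$ modulo $p$. Completing the square in the latter gives

$$R_j(\lambda,\xi)=\gamma_j\,\zeta_j(\lambda'')\,Y_j\big(\bar P_j\lambda''/p+\xi/P_j\big).$$

Here $\gamma_j$ is a constant with $|\gamma_j|^2=p^{rl_j}$, $\zeta_j(\lambda'')$ is a $p$-th root of unity, and $\bar P_j>0$ is an inverse of $P_j$ modulo $p$. The trigonometric polynomial $Y_j$ comes from the sum over $y'$. It depends on $\lambda'$ but not on $\lambda''$, and its coefficients are algebraic integers.

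Let $\Phi'=\{\alpha:(\alpha,\lambda')\in K_0\mathbb Z\}$ and $\Pi'(x)=\prod_{\alpha\in\Phi'_+}(1-\mathbf e((\alpha,x)))$. As in Section 3.1, $Y_j$ is anti-invariant under the reflections in $\Phi'$. So $Y_j/\Pi'$ is a trigonometric polynomial with algebraic integer coefficients.

The same is true of $\Delta(\lambda'/K_0+x)/\Pi'(x)$. Its value at $x=\lambda''/p$ is a unit at $\mathfrak p$. Indeed, up to a root of unity it is a product of factors $1-\zeta$, where the order of $\zeta$ is not a power of $p$.

It remains to consider $\Pi'(\bar P_j\lambda''/p+\xi/P_j)/\Pi'(\lambda''/p+\xi)$ at $\xi=0$. Each root contributes either $1/P_j$, or $(1-\zeta^{\bar P_j})/(1-\zeta)$ with $\zeta$ of order $p$. Both are congruent to $\bar P_j$ modulo $\mathfrak p$.

Put $\gamma=\prod\gamma_j$. We have shown that $u_K(\lambda)/\gamma$ is integral at $\mathfrak p$, and that its residue depends only on $\lambda'$. By (3.6),

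$$\sum_{\Phi_\lambda\ne\emptyset}u_K(\lambda)=-\sum_{X\ne T}\mu_X\sum_{\lambda/K\in X}u_K(\lambda).$$

A layer of positive dimension is invariant under translation by a point of order $p$. Such a translation preserves $\lambda'$, so the inner sum divided by $\gamma$ vanishes modulo $\mathfrak p$.

For $SU(N)$, the layers of dimension zero are the central points, and they have $\mu_X=(-1)^{N-1}(N-1)!$. By (3.5), the values of $u_K$ at these points add up to $\mathcal C_KP^{-|\Phi_+|}$. Hence

$$\gamma^{-1}\sum_{\Phi_\lambda\ne\emptyset}u_K(\lambda)\equiv(-1)^N(N-1)!\,P^{-|\Phi_+|}\,\mathcal C_K/\gamma\pmod{\mathfrak p}.$$

Finally, $|\Omega|=I^{|V|}K^{r(|V|-1)}$ and $|\gamma|^2=p^{r(|V|-1)}$. By Lemma 2, $|\mathcal C_K/\gamma|^2$ is an integer prime to $p$. Since $\mathcal C_K/\gamma$ is integral at every prime above $p$, it is a unit at $\mathfrak p$. So the right side of the congruence is non-zero. ∎
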